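\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\depth}{depth}
\newcommand{\on}{\text{ \textup{on} }}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Composing flat and Gysin pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

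\begin{document}

\begin{abstract}
We show that the pullback on Chow groups along a composite of flat morphisms and regular embeddings depends on the factorization. Over any field and for any prime~$p$, we construct a morphism that factors in two ways as a regular embedding followed by a finite flat morphism, such that the two pullbacks of a smooth subvariety differ by a class of order~$p$. Thus the canonical orientations of flat and of local complete intersection morphisms have a common multiplicative extension only with coefficients in a $\bQ$-algebra. In particular, they do not extend to a functorial integral pullback for morphisms of finite Tor-dimension. The main tool is a criterion that turns relations in $K$-theory with supports into isomorphisms of schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Chow groups of possibly singular schemes have two basic kinds of pullback: one for flat morphisms and one, the Gysin map, for regular embeddings. Each is functorial. Suppose that a morphism $f$ is given as a composite
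\[
X\xrightarrow{\ \iota\ }Q\xrightarrow{\ g\ }Y,
\]
where $\iota$ is a regular embedding and $g$ is flat. One would like to set $f^*=\iota^*g^*$, and to treat longer composites likewise. For this one has to know that the result does not depend on the factorization.

This question belongs to the theory of orientations of Kleiman \cite{Kl} and Fulton--MacPherson \cite{FM}; see Fulton's account in \cite[\S17.4]{Fu}. Several cases are known. If $f$ is itself flat, then $\iota^*g^*$ is the flat pullback \cite[Proposition 6.5]{Fu}. If only smooth $g$ are allowed, two factorizations can be compared through their fibered product, and one obtains the pullback for local complete intersection morphisms \cite[Proposition 6.6]{Fu}. Finally, the Riemann--Roch theorem for singular schemes (\cite{BFM}, \cite[\S18.3]{Fu}) gives independence of the factorization modulo torsion. As far as we know, the question with integer coefficients has remained open.

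We answer it in the negative. The precise statement is Theorem~\ref{thm:main}; in brief, it says the following.

\smallskip
\emph{Over any field and for any prime $p$, there are an affine Cohen--Macaulay variety $Y$, a smooth subvariety $B\subset Y$, and a finite morphism $X\to Y$ with two factorizations $g\iota=g'\iota'$, where $\iota,\iota'$ are regular embeddings and $g,g'$ are finite and flat, such that}
\[
\iota^*g^*[B]\ \ne\ \iota'^*g'^*[B]\qquad\text{in }\CH_*(X)/p .
\]

Since every prime occurs, the result obtained from Riemann--Roch is the best possible as regards coefficients (Corollary~\ref{cor:coeff}). Over $\bC$ the difference survives in Borel--Moore homology. One can also arrange that $X\to Y$ is a closed embedding.

\subsection{The shape of the example}
In our example $X$ is an infinitesimal thickening of $B$. In both $Q$ and $Q'$ it is the zero scheme of a regular section of the pullback of one vector bundle $V$ of rank $n$ on $Y$. Both covers are totally ramified over $B$. If they have degrees $d$ and $d'$, the two pullbacks of $[B]$ are therefore
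\[
d\,c_n(V)\cap[B]\qquad\text{and}\qquad d'\,c_n(V)\cap[B].
\]
The class $c_n(V)\cap[B]$ will have order $p$. So we must place the same $Y$-scheme $X$ in two covers whose degrees differ modulo $p$.

We first solve this problem in $K$-theory. We find a variety $Y$ carrying two complete intersection ideals $I,I'$, both cutting out $B$ as a set, such that
\[
[\cO_Y/I]=p\,[\cO_Y/I']\qquad\text{in }K_0(Y\on B),
\]
where $I$ is defined by a section of $V$. The relation comes from evaluating a tensor product of two complexes in two ways.

An equality of classes is much weaker than an isomorphism, since it rests on short exact sequences that need not split. The second step removes this difficulty. We show that every short exact sequence on $X$ of the relevant kind can be replaced by a short exact sequence on a finite flat cover of $Y$ with the same failure to split. Ranks are additive on the latter sequences. So we can pass from the relation to an isomorphism of modules without changing the difference of ranks. Square-zero extensions then turn modules into schemes.

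\[
*\hspace{8em}*\hspace{8em}*
\]

The results are stated in \S\ref{sec:results} and proved in \S\S\ref{sec:I}--\ref{sec:III}. Consequences and a comparison with earlier work are in \S\ref{sec:apps}.

\subsection{Conventions}
\begin{enumerate}
\item Chow groups are those of \cite{Fu}, for separated schemes of finite type over a field $k$. Flat morphisms are assumed to have a relative dimension. A variety is an integral such scheme.
\item Rings are commutative and noetherian, and modules are finitely generated. We identify modules with sheaves on the spectrum.
\item If $\phi$ is a section of a line bundle $L$, then $\phi M$ is the image of $M\otimes L^{-1}\to M$. We call $\phi$ regular on $M$ if this map is injective. Ideals and regular sequences of such sections are understood accordingly.
\item For $Z$ closed in $Y$, $K_0(Y\on Z)$ is the Grothendieck group of perfect complexes on $Y$ that are acyclic off $Z$ \cite{TT}.
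\end{enumerate}

\section{The results}\label{sec:results}

\subsection{The input data}\label{subsec:input}
Our criterion for producing two factorizations starts from the following data.

\medskip
\textbf{[A].} There is a ring $A$ with connected spectrum $Y$, and there are invertible $A$-modules $L_1,\dots,L_n$. Put
\[
V=L_1\oplus\dots\oplus L_n,\qquad S=\Sym_A(V^\vee).
\]
Let $s_i\in L_i\otimes S$ be the tautological section, and write $s=(s_1,\dots,s_n)$.

\medskip
\textbf{[B].} For each $i$ there is a monic polynomial
\[
F_i=s_i^{d_i}+\sum_{l<d_i}c_{i,l}\,s_i^{\,l},\qquad c_{i,l}\in L_i^{d_i-l},\quad d_i\ge4.
\]
With $u_i=c_{i,0}$, the following hold.
\begin{enumerate}
\item $F_i\equiv u_i$ modulo $s_i^4$.
\item $u_1,\dots,u_n$ is a regular sequence on $A$.
\end{enumerate}
Let $Z\subset Y$ be the common zero set of the $u_i$. For $N\ge1$ put
\[
P^{(N)}=S/(F_1^N,\dots,F_n^N),\qquad R^{(N)}=P^{(N)}/sP^{(N)}=A/(u_1^N,\dots,u_n^N).
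\]
The algebra $P^{(N)}$ is finite and projective over $A$. Note that the polynomials $F_i^N$ again satisfy (i) and (ii).

\medskip
\textbf{[C].} There are $P^{(1)}$-modules $W$ and $W'$, projective over $A$, such that
\[
[W/sW]=[W'/sW']\qquad\text{in }K_0(Y\on Z).
\]
These classes are defined, because $W/sW$ and $W'/sW'$ have finite projective dimension over $A$ by Lemma~\ref{lem:rho}.

\subsection{The output}

\begin{thm}\label{thm:modules}
Under \textup{[A]--[C]} there are an integer $N\ge1$ and $P^{(N)}$-modules $E,E'$, projective over $A$, such that
\[
E/sE\cong E'/sE'\qquad\text{and}\qquad \rk_AE-\rk_AE'=\rk_AW-\rk_AW'.
\]
\end{thm}

\begin{thm}\label{thm:schemes}
Assume \textup{[A]--[C]}, with $A$ of finite type over $k$. Suppose that $Z$ is the underlying set of a subvariety $B\subset Y$ on which all the $c_{i,l}$ vanish. Then there is a commutative diagram of affine schemes
\begin{equation}\label{eq:square}
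\begin{CD}
X @>{\iota}>> Q\\
@V{\iota'}VV @VV{g}V\\
Q' @>{g'}>> Y
\end{CD}
\end{equation}
with the following properties.
\begin{enumerate}
\item The morphisms $g,g'$ are finite and flat.
\item The morphisms $\iota,\iota'$ are regular embeddings of codimension $n$, each defined by a regular section of the pullback of $V$.
\item The morphism $X\to Y$ identifies $X_{\mathrm{red}}$ with $B$.
\item In $\CH_*(X)=\CH_*(B)$ we have
\[
\iota^*g^*[B]-\iota'^*g'^*[B]=(\rk_AW-\rk_AW')\,c_n(V)\cap[B].
\]
\end{enumerate}
\end{thm}

\subsection{Dependence on the factorization}

\begin{thm}\label{thm:main}
Let $k$ be a field and $p$ a prime. There are an affine Cohen--Macaulay variety $Y$ over $k$, normal if $\operatorname{char}k\ne p$, a smooth closed subvariety $B\subset Y$, and a diagram \eqref{eq:square} satisfying \textup{(i)--(iii)} of Theorem~\textup{\ref{thm:schemes}} with $n=p+3$, such that
\[
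\CH^*(B)=\bZ[a,b,t]/(pa,\;pb,\;pt,\;a^{p+1},\;b^{p+1},\;t^{p+1})
\]
and
\[
\iota^*g^*[B]-\iota'^*g'^*[B]=t^2(a^pb-ab^p)\cap[B].
\]
This class has order $p$ and is nonzero in $\CH_*(X)/p$.
\end{thm}

\section{Proofs I (lifting exact sequences)}\label{sec:I}

In this section we prove Theorem~\ref{thm:modules}. We assume [A] and [B] throughout. In \S\ref{subsec:cats} and \S\ref{subsec:lattices} we fix $N$, rename $F_i^N$ and $u_i^N$ as $F_i$ and $u_i$, and write $P$ for $P^{(N)}$.

\subsection{A chain of exact categories}\label{subsec:cats}
For $0\le j\le n$ put $P_j=P/(s_1,\dots,s_j)$. This is the quotient of $S$ by
\[
(s_1,\dots,s_j,\ u_1,\dots,u_j,\ F_{j+1},\dots,F_n).
\]
It is finite and projective over $A/(u_1,\dots,u_j)$, so $\pd_AP_j\le j$.

Let $\cE_j$ be the exact category of $P_j$-modules $M$ with $\pd_AM\le j$. Thus $\cE_0$ consists of the $P$-modules that are projective over $A$, and $\cE_n$ consists of the $R^{(N)}$-modules of projective dimension at most $n$ over $A$.

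\begin{lem}\label{lem:rho}
Let $j<n$ and $M\in\cE_j$. Then $s_{j+1}$ is regular on $M$, and the module $\rho M=M/s_{j+1}M$ lies in $\cE_{j+1}$.
\end{lem}

\begin{proof}
Let $\mathfrak p\subset A$ be an associated prime of $M$. By the Auslander--Buchsbaum formula,
\[
\depth A_{\mathfrak p}=\pd_{A_{\mathfrak p}}M_{\mathfrak p}\le j.
\]
The sections $u_1,\dots,u_j$ vanish at $\mathfrak p$, since they kill $M$. By [B](ii), $u_{j+1}$ cannot also vanish at $\mathfrak p$. So $u_{j+1}$ is regular on $M$. In $P$ it is a multiple of $s_{j+1}$, and hence $s_{j+1}$ is regular on $M$ too. The sequence
\[
0\to M\otimes L_{j+1}^{-1}\to M\to\rho M\to0
\]
now gives $\pd_A\rho M\le j+1$.
\end{proof}

In particular, $s$ is a regular sequence on every $M\in\cE_0$, and $\rho^nM=M/sM$.

Let $\Gamma_j$ be the group completion of the monoid of isomorphism classes in $\cE_j$ under direct sum. We write $\langle M\rangle$ for the class of $M$. Thus $\langle M_1\rangle=\langle M_2\rangle$ if and only if $M_1\oplus D\cong M_2\oplus D$ for some $D\in\cE_j$. To a short exact sequence $\sigma\colon 0\to M'\to M\to M''\to0$ in $\cE_j$ we attach its \emph{defect}
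\[
\delta(\sigma)=\langle M\rangle-\langle M'\rangle-\langle M''\rangle\in\Gamma_j .
\]
Let $\Delta_j\subset\Gamma_j$ be the subgroup generated by the defects. Then $\Gamma_j/\Delta_j=K_0(\cE_j)$. The functor $\rho$ induces a homomorphism $\rho\colon\Gamma_j\to\Gamma_{j+1}$.

\subsection{Four lattices}\label{subsec:lattices}

\begin{prop}\label{prop:lift}
Let $j<n$.
\begin{enumerate}
\item For every short exact sequence $\sigma$ in $\cE_{j+1}$ there is a short exact sequence $\tilde\sigma$ in $\cE_j$ with $\rho(\delta(\tilde\sigma))=\delta(\sigma)$.
\item Every object of $\cE_{j+1}$ is a direct summand of $\rho\Lambda$ for some $\Lambda\in\cE_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $x=s_{j+1}$ and $L=L_{j+1}$, and let $\sigma$ be $0\to M'\to M\to M''\to0$. Choose a free $P_j$-module $K$ and a surjection $K/xK\to M$. Let
\[
G_0\subset G_1\subset G_2=K/xK
\]
be the inverse images of $0\subset M'\subset M$.

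By [B](i), the polynomial $F_{j+1}$ is congruent to $u_{j+1}$ modulo $x^4$. Hence
\[
P_j/(x^4)=\bigoplus_{l=0}^3P_{j+1}\otimes L^{-l}
\]
is the truncated symmetric algebra of $L^{-1}$ over $P_{j+1}$. Accordingly,
\[
K/x^4K=\bigoplus_{l=0}^3G_2\otimes L^{-l},
\]
and $x$ acts by passing from each summand to the next.

Let $\nu=\nu_0\nu_1\nu_2\nu_3$ be a nondecreasing word in the symbols $0,1,2$, with $\nu_0=0$ and $\nu_3=2$. Then $\bigoplus_lG_{\nu_l}\otimes L^{-l}$ is a submodule of $K/x^4K$. Let $\Lambda_\nu\subset K$ be its inverse image.

As an $A$-module, $K/\Lambda_\nu$ is a direct sum of twists of $G_2/G_0=M$ and $G_2/G_1=M''$ by line bundles. So $\pd_A(K/\Lambda_\nu)\le j+1$. Since $\pd_AK\le j$, we get $\pd_A\Lambda_\nu\le j$. Thus $\Lambda_\nu\in\cE_j$.

Since $\nu_3=2$, we have $x^3K\subset\Lambda_\nu$, and so $x^4K\subset x\Lambda_\nu$. Therefore $\rho\Lambda_\nu$ can be computed inside $K/x^4K$. We find an isomorphism of $P_{j+1}$-modules
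\[
\rho\Lambda_\nu\cong G_0\oplus\bigoplus_{l=1}^3\,(G_{\nu_l}/G_{\nu_{l-1}})\otimes L^{-l}.
\]
In particular,
\begin{align*}
\rho\Lambda_{0012}&\cong G_0\oplus (M'\otimes L^{-2})\oplus (M''\otimes L^{-3}),\\
\rho\Lambda_{0112}&\cong G_0\oplus (M'\otimes L^{-1})\oplus (M''\otimes L^{-3}),\\
\rho\Lambda_{0022}&\cong G_0\oplus (M\otimes L^{-2}),\\
\rho\Lambda_{0122}&\cong G_0\oplus (M'\otimes L^{-1})\oplus (M''\otimes L^{-2}).
\end{align*}
The third line, tensored with $L^2$, proves (ii).

The submodules $\Lambda_{0112}$ and $\Lambda_{0022}$ have intersection $\Lambda_{0012}$ and sum $\Lambda_{0122}$. So we have an exact sequence
\[
0\to\Lambda_{0012}\to\Lambda_{0112}\oplus\Lambda_{0022}\to\Lambda_{0122}\to0
\]
in $\cE_j$. By the four formulas above, $\rho$ takes its defect to
\[
\langle M\otimes L^{-2}\rangle-\langle M'\otimes L^{-2}\rangle-\langle M''\otimes L^{-2}\rangle .
\]
Tensoring the sequence with $L^2$ gives $\tilde\sigma$.
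\end{proof}

\begin{cor}\label{cor:lift}
Let $W,W'\in\cE_0$, and suppose that $W/sW$ and $W'/sW'$ have the same class in $K_0(\cE_n)$. Then there are $E,E'\in\cE_0$ with $E/sE\cong E'/sE'$ and
\[
\rk_AE-\rk_AE'=\rk_AW-\rk_AW'.
\]
\end{cor}

\begin{proof}
By assumption $\rho^n(\langle W\rangle-\langle W'\rangle)$ lies in $\Delta_n$. Applying \ref{prop:lift}(i) $n$ times, we write this element as $\rho^n(\delta)$ with $\delta\in\Delta_0$. Choose $E_1,E_1'\in\cE_0$ with
\[
\langle E_1\rangle-\langle E_1'\rangle=\langle W\rangle-\langle W'\rangle-\delta .
\]
Rank over $A$ vanishes on $\Delta_0$, so $E_1$ and $E_1'$ have the required difference of ranks.

Moreover $\langle\rho^nE_1\rangle=\langle\rho^nE_1'\rangle$. Thus $\rho^nE_1\oplus D\cong\rho^nE_1'\oplus D$ for some $D\in\cE_n$. Applying \ref{prop:lift}(ii) $n$ times, we see that $D$ is a direct summand of $\rho^n\tilde D$ for some $\tilde D\in\cE_0$. Take $E=E_1\oplus\tilde D$ and $E'=E_1'\oplus\tilde D$.
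\end{proof}

\subsection{From complexes to modules}
We now let $N$ vary. Let $\cT$ be the category of $A$-modules supported on $Z$. Let $\cH\subset\cT$ be the full subcategory of those of projective dimension at most $n$. The next lemma is standard; compare \cite{RS} for local rings.

\begin{lem}\label{lem:supports}
The natural map $K_0(\cH)\to K_0(Y\on Z)$ is an isomorphism.
\end{lem}

\begin{proof}
We use the following criterion \cite[Theorem 12.1]{Ke}. Let $\mathcal B$ be a full subcategory of an abelian category $\mathcal A$, closed under extensions and direct summands. Suppose that every short exact sequence in $\mathcal A$ whose first term lies in $\mathcal B$ maps to a short exact sequence in $\mathcal B$, by a map that is the identity on first terms. Then $D^b(\mathcal B)\to D^b(\mathcal A)$ is fully faithful. The dual statement holds as well.

Put $J=(u_1,\dots,u_n)$. If $M_1\subset M$ and $M_1\in\cT$, then $M_1\to M/J^lM$ is injective for large $l$, by the Artin--Rees lemma. So the criterion identifies $D^b(\cT)$ with the derived category of bounded complexes of $A$-modules that are acyclic off $Z$.

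Every object of $\cT$ is a quotient of a free $R^{(N)}$-module for some $N$, and such a module lies in $\cH$. Also $\cH$ is closed under extensions, direct summands and kernels of surjections. So the dual criterion shows that $D^b(\cH)\to D^b(\cT)$ is fully faithful.

Its image consists of perfect complexes. Conversely, let $C$ be a bounded complex in $\cT$ that is perfect over $A$. It is a complex of $R^{(N)}$-modules for some $N$. Take a resolution of $C$ by free $R^{(N)}$-modules, bounded on the right. Far enough to the left, the syzygies of this resolution have finite projective dimension over $A$. If one of them has projective dimension $r$, the next has projective dimension at most $\max(n,r-1)$. Truncating, we replace $C$ by a bounded complex in $\cH$.

Hence $K_0(Y\on Z)=K_0(D^b(\cH))=K_0(\cH)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
By [C] and Lemma~\ref{lem:supports}, the modules $W/sW$ and $W'/sW'$ have the same class in $K_0(\cH)$. This equality involves only finitely many modules and short exact sequences. For large $N$ all of these modules are $R^{(N)}$-modules. So the equality holds in $K_0(\cE_n)$ for that $N$. Since $W$ and $W'$ are also $P^{(N)}$-modules, Corollary~\ref{cor:lift} applies.
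\end{proof}

\section{Proofs II (a relation in $K$-theory with supports)}\label{sec:II}

Fix a field $k$ and a prime $p$, and put $m=p^2$ and $n=p+3$. We construct $B$ and $Y$, and prove the relation that will give [C].

\subsection{The base}\label{subsec:base}
Let $H$ be the complement of the incidence divisor in $\bP^p\times(\bP^p)^\vee$. It is affine, and it is a bundle of affine spaces over $\bP^p$, so $\CH^*(H)=\CH^*(\bP^p)$. On $H^3$ let $\alpha,\beta,\tau$ be the pullbacks of $\cO_{\bP^p}(1)$ from the three factors. Let $B\to H^3$ be the $\mathbb G_m^3$-torsor of trivializations of $\alpha^p$, $\beta^p$ and $\tau^p$.

Then $B$ is a smooth affine variety. We keep the names $\alpha,\beta,\tau$ for the pullbacks to $B$, and we fix the tautological trivializations of their $p$-th powers. Let $a,b,t$ be their first Chern classes. Passing to the complement of the zero section of a line bundle divides the Chow ring by its first Chern class \cite[Example 2.6.3]{Fu}. Hence
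\begin{equation}\label{eq:chow}
\CH^*(B)=\bZ[a,b,t]/(pa,\;pb,\;pt,\;a^{p+1},\;b^{p+1},\;t^{p+1}).
\end{equation}
Put
\[
\chi_i=\alpha^i\beta\quad(0\le i<p),\qquad \chi_p=\alpha .
\]

\begin{lem}\label{lem:euler}
We have $\prod_{i=0}^p(1-[\chi_i^{-1}])=0$ in $K_0(B)$, and
\[
\prod_{i=0}^pc_1(\chi_i)=ab^p-a^pb .
\]
\end{lem}

\begin{proof}
The first product is the image of the corresponding product in the group ring of $(\bZ/p)^2$, under the map sending the two generators to $[\alpha]$ and $[\beta]$. The $\chi_i$ correspond to generators of the $p+1$ subgroups of order $p$. Every complex character of $(\bZ/p)^2$ is trivial on one of these subgroups. So all complex characters kill the product, and it is zero in the group ring.

The second product is $a\prod_{i=0}^{p-1}(b+ia)=a(b^p-a^{p-1}b)$.
\end{proof}

\subsection{A family of quotient singularities}\label{subsec:Y1}
Grade the polynomial ring $C=k[y_0,\dots,y_p,z_1,z_2]$ by $\bZ/pm$, with
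\[
\deg y_i=\deg z_1=1,\qquad \deg z_2=-1 .
\]
Let $A_\tau=\bigoplus_{j\in\bZ/p}\tau^{-j}$ be the algebra of the $\mu_p$-torsor over $B$ defined by $\tau$. Place $\tau^{-j}$ in degree $-jm\in\bZ/pm$. Let $A_1$ be the part of degree zero of $C\otimes_kA_\tau$, so that
\[
A_1=\bigoplus_{j\in\bZ/p}C_{jm}\otimes_k\tau^{-j}.
\]
Put $Y_1=\Spec A_1$. An element of $C_{jm}$ defines a section of $\tau^j$ on $Y_1$.

After the faithfully flat base change $\Spec A_\tau\to B$, the morphism $Y_1\to B$ becomes the constant family with fiber
\[
\bA^n/\mu_m=\Spec\bigoplus_jC_{jm}.
\]
This fiber is geometrically integral, normal and Cohen--Macaulay, since its ring is a direct summand of the finite extension $C$. So $Y_1$ is a normal Cohen--Macaulay variety. The origin of $\bA^n$ gives a section of $Y_1\to B$, by which we regard $B$ as a subvariety of $Y_1$. Put $U=Y_1\smallsetminus B$.

Off the origin one of the coordinates is invertible, and each has degree $\pm1$. Therefore $\Spec(C\otimes_kA_\tau)\to Y_1$ is a $\mu_{pm}$-torsor over $U$. For the same reason $\bA^n\smallsetminus0$ is a $\mu_m$-torsor over its image in $\bA^n/\mu_m$. That image is thus smooth, and so is $U$.

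Let $T$ be the line bundle on $U$ given by the part of degree one of $C\otimes_kA_\tau$. Then $T^{pm}$ is trivial. The $y_i$ and $z_1$ are sections of $T$, and $z_2$ is a section of $T^{-1}$.

Now put
\[
h=z_1^m+z_2^{(p-1)m},\qquad v=z_2^m,\qquad w=z_1z_2 .
\]
On $Y_1$ these are sections of $\tau$, $\tau^{-1}$ and $\cO$ respectively. Let $Z_1\subset Y_1$ be the closed set $z_1=z_2=0$. It has codimension two, and it is the zero set of each of the pairs
\[
(h,v),\qquad (h,w),\qquad (h,vw).
\]
So these pairs are regular sequences. Define
\[
\xi=[A_1/(h,v)]-p\,[A_1/(h,w)]\ \in\ K_0(Y_1\on Z_1).
\]

\begin{prop}\label{prop:vertex}
The class $\xi$ lies in the image of $K_0(Y_1\on B)$.
\end{prop}

\begin{proof}
By the localization theorem of Thomason and Trobaugh \cite[Theorems 5.1 and 7.4]{TT}, the sequence
\[
K_0(Y_1\on B)\to K_0(Y_1\on Z_1)\to K_0(U\on Z_1\cap U)
\]
is exact. So we must show that $\xi$ vanishes on $U$.

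Let $\Sigma\subset U$ be the zero scheme of $z_1,z_2$. Since $U$ is smooth, direct image gives a map $K_0(\Sigma)\to K_0(U\on Z_1\cap U)$. We compute in $K_0(\Sigma)$, and write $T$ for the class of $T|_\Sigma$. Put
\[
\epsilon(T)=\sum_{i=0}^{m-1}T^i,\qquad
\Phi=\sum_{i=0}^{p-1}T^{im},\qquad
\Pi=\epsilon(T)\,\Phi=\sum_{i=0}^{pm-1}T^i .
\]

The ring $k[z_1,z_2]/(h,v)$ has the basis $z_1^iz_2^j$, where $0\le i,j<m$. The ring $k[z_1,z_2]/(h,w)$ has the basis
\[
1,\quad z_1,\dots,z_1^m,\quad z_2,\dots,z_2^{(p-1)m-1},
\]
in which each degree in $\bZ/pm$ occurs exactly once. Take graded composition series of these two rings, tensor them with $k[y_0,\dots,y_p]\otimes_kA_\tau$, and descend to $U$. A basis element of degree $l$ contributes a quotient $T^{-l}|_\Sigma$. It follows that $\xi|_U$ is the direct image of
\begin{equation}\label{eq:onSigma}
\epsilon(T)\,\epsilon(T^{-1})-p\,\Pi\ \in\ K_0(\Sigma).
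\end{equation}

The sections $y_0,\dots,y_p$ have no common zero on $\Sigma$. Their Koszul complex is therefore exact, and $(T-1)^{p+1}=0$. So we may calculate in the ring
\[
D=\bZ[x]/(x^{p+1}),\qquad T=1+x.
\]
In this ring
\[
\epsilon(T)=\sum_{j=1}^{p+1}\binom mj x^{j-1}\in pD,
\]
because $p$ divides $\binom{p^2}{j}$ for $0<j<p^2$, and $p+1<p^2$. Hence
\[
T^m=1+x\,\epsilon(T)\in1+pxD,\qquad\text{and so}\qquad \Phi\in p(1+xD).
\]
Since $x$ is nilpotent, $\Phi D=pD$. Now $\epsilon(T^{-1})=T^{1-m}\epsilon(T)$ lies in $pD$. So $\epsilon(T^{-1})=\Phi\theta$ for some $\theta\in D$. Setting $x=0$ shows that $\theta$ has constant term $m/p=p$.

In $K_0(\Sigma)$ we also have $x\Pi=T^{pm}-1=0$. Therefore
\[
\epsilon(T)\,\epsilon(T^{-1})=\Pi\,\theta=p\,\Pi ,
\]
and \eqref{eq:onSigma} is zero.
\end{proof}

\subsection{The variety $Y$}\label{subsec:Y}
For $0\le i\le p$, the element
\[
r_i=y_i^{pm}+y_iz_2\in C_0
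\]
is a function on $Y_1$. Let $e_i$ be the tautological section of $\chi_i$ on the total space of $\chi_0\oplus\dots\oplus\chi_p$ over $Y_1$. Using the trivializations of the $\chi_i^p$, define $Y=\Spec A$ in this total space by the equations
\[
e_i^p=r_i\qquad(0\le i\le p).
\]
The projection $\pi\colon Y\to Y_1$ is finite and flat. The $r_i$ vanish on $B$, so setting all $e_i=0$ embeds $B$ in $Y$. As a set, $\pi^{-1}(B)=B$. We write $e=(e_0,\dots,e_p)$.

\begin{lem}\label{lem:Y}
\leavevmode
\begin{enumerate}
\item The scheme $Y$ is a Cohen--Macaulay variety. It is normal if $\operatorname{char}k\ne p$.
\item Each of $(h,v,e)$, $(h,w,e)$ and $(h,vw,e)$ is a regular sequence on $Y$ with zero set $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Being finite and flat over $Y_1$, the scheme $Y$ is Cohen--Macaulay. To prove that it is integral, it suffices by flatness to do so after base change from $B$ to an algebraic closure $\kappa$ of $k(B)$. Over $\kappa$, the open set $v\ne0$ of $Y_1$ has coordinates $v^{\pm1}$, $w$ and $\eta_i=y_iz_2$. Over the field $\kappa(v,w)$, the scheme $Y$ becomes the product of the plane curves
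\[
e_i^p=\eta_i+v^{-p}\eta_i^{pm}\qquad(0\le i\le p).
\]
Each curve is geometrically integral, by Eisenstein's criterion at $\eta_i$. So their product is integral. Thus the generic fiber of $\pi$ is integral, and hence so is $Y$.

Suppose that $\operatorname{char}k\ne p$. The polynomials $r_i=y_i(y_i^{pm-1}+z_2)$ are squarefree and pairwise coprime. Every point of codimension one in $Y_1$ lies in $U$. At such a point at most one $r_i$ vanishes, and that one is a uniformizer. Extracting $p$-th roots of units, and of at most one uniformizer, preserves regularity. So $Y$ is regular in codimension one, and hence normal.

(ii). In each case the first two terms have zero set $\pi^{-1}(Z_1)$. On this set $e_i$ vanishes exactly where $y_i$ does. So for every $j$, the first $j$ terms have a zero set of codimension $j$, and all $n$ terms have zero set $B$. Since $Y$ is Cohen--Macaulay, the sequences are regular.
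\end{proof}

\begin{prop}\label{prop:relation}
In $K_0(Y\on B)$ we have
\[
[A/(h,v,e)]=p\,[A/(h,w,e)].
\]
\end{prop}

\begin{proof}
The zero set of $e$ meets $\pi^{-1}(Z_1)$ in $B$. So tensoring with the Koszul complex of $e$ defines a homomorphism
\[
\Theta\colon K_0(Y\on\pi^{-1}(Z_1))\to K_0(Y\on B).
\]
We evaluate $\Theta(\pi^*\xi)$ in two ways. By the flatness of $\pi$ and Lemma~\ref{lem:Y}(ii),
\[
\Theta(\pi^*\xi)=[A/(h,v,e)]-p\,[A/(h,w,e)].
\]

On the other hand, suppose that a perfect complex is already supported on $B$. Filter its tensor product with the Koszul complex by Koszul degree. Each graded piece is again supported on $B$. Hence $\Theta$ acts on the image of $K_0(Y\on B)$ as multiplication by
\[
\prod_{i=0}^p(1-[\chi_i^{-1}]),
\]
which is zero by Lemma~\ref{lem:euler}. By Proposition~\ref{prop:vertex}, $\pi^*\xi$ lies in that image. Thus $\Theta(\pi^*\xi)=0$.
\end{proof}

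\section{Proofs III (the output)}\label{sec:III}

\subsection{Proof of Theorem \ref{thm:schemes}}
Take $N$, $E$ and $E'$ from Theorem~\ref{thm:modules}. Form the trivial square-zero extensions
\[
Q=\Spec(P^{(N)}\oplus E),\qquad Q'=\Spec(P^{(N)}\oplus E').
\]
Their structure morphisms $g,g'$ to $Y$ are finite and flat. Their degrees $d,d'$ satisfy
\[
d-d'=\rk_AW-\rk_AW'.
\]

By Lemma~\ref{lem:rho}, $s$ is a regular sequence on $P^{(N)}$, on $E$ and on $E'$. So $s$ is a regular section of the pullback of $V$ to each of $Q$ and $Q'$. Its zero schemes are
\[
\Spec(R^{(N)}\oplus E/sE)\qquad\text{and}\qquad\Spec(R^{(N)}\oplus E'/sE').
\]
The isomorphism $E/sE\cong E'/sE'$ identifies these two $Y$-schemes. Call the result $X$. Its reduction is that of $\Spec R^{(N)}$, namely $B$. This proves (i)--(iii).

Over $B$, each $F_i$ is a power of $s_i$. So the reduction of $g^{-1}(B)$ is the copy of $B$ contained in $X$. Since $g^{-1}(B)\to B$ is finite and flat of degree $d$, it follows that
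\[
g^*[B]=d\,\iota_*[B].
\]
The normal bundle of $\iota$ is $V|_X$. The self-intersection formula \cite[Corollary 6.3]{Fu} therefore gives
\[
\iota^*g^*[B]=d\,c_n(V)\cap[B].
\]
The same calculation applies to $g'$ and $\iota'$, with $d'$ in place of $d$. This proves (iv).\qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $B\subset Y=\Spec A$ be as in \S\ref{sec:II}. We supply the data of \S\ref{subsec:input}.

For [A], put
\[
(L_1,\dots,L_n)=(\tau,\tau^{-1},\chi_0,\dots,\chi_p),\qquad
(\phi_1,\dots,\phi_n)=(h,v,e_0,\dots,e_p).
\]
Thus $\phi_i$ is a section of $L_i$.

For [B], let $q=p^2+1$. The trivializations of the $L_i^p$ identify $L_i^q$ with $L_i$, and $L_i^{pq}$ with $A$. Put
\[
F_2=(s_2^q-v)(s_2^{pq}-w),\qquad F_i=s_i^q-\phi_i\quad(i\ne2).
\]
Condition [B](i) holds because $q\ge4$. Up to signs, the constant terms form the sequence $(h,vw,e)$. By Lemma~\ref{lem:Y}(ii), condition [B](ii) holds and $Z=B$. All the coefficients $c_{i,l}$ vanish on $B$.

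For [C], put
\[
W=S/(s_1^q-\phi_1,\dots,s_n^q-\phi_n),\qquad
W'=\Bigl(S\big/\bigl(s_2^{pq}-w,\ s_i^q-\phi_i\ (i\ne2)\bigr)\Bigr)^{\oplus p}.
\]
These are $P^{(1)}$-modules. They are projective over $A$, of ranks $q^n$ and $p^2q^n$. We have
\[
W/sW=A/(h,v,e),\qquad W'/sW'=\bigl(A/(h,w,e)\bigr)^{\oplus p}.
\]
So [C] is Proposition~\ref{prop:relation}.

Now apply Theorem~\ref{thm:schemes}. The difference of ranks is $(1-p^2)q^n$, which is congruent to $1$ modulo $p$. By Lemma~\ref{lem:euler},
\[
c_n(V|_B)=-t^2(ab^p-a^pb)=t^2(a^pb-ab^p).
\]
By \eqref{eq:chow}, the group $\CH^n(B)$ is a vector space over $\bZ/p$. A basis is given by the monomials of degree $n$ in $a,b,t$ with all exponents at most $p$. Since $t^2a^pb$ and $t^2ab^p$ are distinct members of this basis, the class has order $p$ and is not divisible by $p$. The assertions about $Y$ are in Lemma~\ref{lem:Y}(i).\qed

\section{Applications}\label{sec:apps}

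\subsection{Orientations and coefficients}

\begin{cor}\label{cor:coeff}
Fix a field $k$ and a commutative ring $\Omega$, not necessarily noetherian. The following are equivalent.
\begin{enumerate}
\item $\Omega$ is a $\bQ$-algebra.
\item For every composite of flat morphisms and regular embeddings, the pullback on $\CH_*(-)\otimes\Omega$ is independent of the factorization.
\item The same holds for every composite of one regular embedding followed by one finite flat morphism.
\end{enumerate}
\end{cor}

\begin{proof}
That (i) implies (ii) is the known consequence of Riemann--Roch \cite[\S18.3]{Fu}. Indeed, rational Chow groups are the graded pieces of the dimension filtration on $G_0\otimes\bQ$. Both kinds of pullback are induced by derived inverse image, and the shift in dimension is determined by the composite. Clearly (ii) implies (iii).

Suppose that some prime $p$ is not invertible in $\Omega$. The difference in Theorem~\ref{thm:main} generates a direct summand $\bZ/p$ of $\CH_*(X)$. It stays nonzero after tensoring with $\Omega$, since $\Omega/p\Omega\ne0$. So (iii) fails.
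\end{proof}

In the bivariant notation of \cite[Chapter 17]{Fu}, Theorem~\ref{thm:main} gives
\[
[\iota]\cdot[g]\ne[\iota']\cdot[g']\qquad\text{in }A^n(X\to Y).
\]
Flat morphisms and regular embeddings have finite Tor-dimension. We therefore obtain the following, with no requirement of compatibility with base change or with direct images.

\begin{cor}
No class of morphisms that is closed under composition, and contains the finite flat morphisms and the regular embeddings, carries a functorial pullback on integral Chow groups extending the usual two. In particular, the morphisms of finite Tor-dimension carry no such pullback.\qed
\end{cor}

\subsection{Two variants}

\begin{prop}
There is a closed embedding with two factorizations, each a regular embedding followed by a finite flat morphism, whose pullbacks differ modulo $p$.
\end{prop}

\begin{proof}
In the diagram of Theorem~\ref{thm:main}, choose a closed embedding $j\colon X\to\bA^r$. The map $(\iota,j)\colon X\to Q\times\bA^r$ is the composite of the graph of $j$ with $\iota\times1$. So it is a regular embedding, and likewise $(\iota',j)$ is one. Following these by $g\times1$ and $g'\times1$ gives two factorizations of one closed embedding $X\to Y\times\bA^r$. By \cite[Proposition 6.5]{Fu}, the two pullbacks of $[B\times\bA^r]$ are $\iota^*g^*[B]$ and $\iota'^*g'^*[B]$.
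\end{proof}

\begin{prop}
For $k=\bC$, the two classes in Theorem~\textup{\ref{thm:main}} have different images in the Borel--Moore homology of $X(\bC)$ with coefficients in $\bZ/p$.
\end{prop}

\begin{proof}
The manifold $X(\bC)=B(\bC)$ is homotopy equivalent to the product of three copies of the lens space $S^{2p+1}/\mu_p$. In the cohomology of each factor modulo $p$, the powers of the first Chern class of the tautological line bundle are nonzero up to the $p$-th. By the K\"unneth formula, $t^2(a^pb-ab^p)$ is nonzero in $H^{2n}(B(\bC),\bZ/p)$. Now use Poincar\'e duality.
\end{proof}

Thus pullbacks in Borel--Moore homology that are compatible with the cycle map depend on the factorization as well.

\subsection{The codimension}
For examples of our shape, the codimension $p+3$ is within two of the least possible.

\begin{prop}
Consider a diagram \eqref{eq:square} satisfying \textup{(i)} and \textup{(ii)} of Theorem~\textup{\ref{thm:schemes}}, for some vector bundle $V$ of rank $n\ge1$ on $Y$. Let $d,d'$ be the degrees of $g,g'$, and let $B\subset Y$ be a smooth subvariety. Then
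\[
(n-1)!\,(d-d')\,c_n(V|_B)=0 .
\]
In particular, $(d-d')\,c_n(V|_B)$ can have order $p$ only if $n\ge p+1$.
\end{prop}

\begin{proof}
The two Koszul resolutions of $\cO_X$ give
\[
\lambda_{-1}(V^\vee)\cdot\bigl([g_*\cO_Q]-[g'_*\cO_{Q'}]\bigr)=0\qquad\text{in }K_0(Y).
\]
Restrict this to $B$. The left side lies in the $n$-th step of the codimension filtration, and its class in $\mathrm{gr}^nK_0(B)$ is the image of $(d-d')\,c_n(V|_B)$. The kernel of $\CH^n(B)\to\mathrm{gr}^nK_0(B)$ is killed by $(n-1)!$ \cite[Example 15.3.6]{Fu}.
\end{proof}

\begin{rem}
We do not know whether examples exist with $n=p+1$ or $n=p+2$. Also, while $Y$ is a variety, our schemes $X$, $Q$ and $Q'$ are not reduced. We do not know whether all of them can be chosen to be varieties.
\end{rem}

\subsection{Comparison with earlier work}
The class $a^pb-ab^p$, which vanishes in graded $K$-theory, goes back to the work of Atiyah \cite{At} and Atiyah--Hirzebruch \cite{AH} on elementary abelian groups. The variety $B$ is an approximation to the classifying space of $\mu_p^3$ in the sense of Totaro \cite{To}, made affine by Jouanolou's device \cite{Jo}. These examples show that Chow groups contain torsion invisible to $K$-theory. They do not by themselves bear on the present question, which needs two factorizations of one and the same morphism.

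The class in $K_0(Y_1\on B)$ provided by Proposition~\ref{prop:vertex} restricts on $B$ to $(1-[\tau])(1-[\tau^{-1}])$. It thus has a nonzero second Chern class, although its support has codimension $p+3$. It is a torsion analogue of the modules of Dutta, Hochster and McLaughlin \cite{DHM}. The idea of producing such classes from the localization theorem is due to Roberts and Srinivas \cite{RS}.

Each single lattice in \S\ref{subsec:lattices} is an instance of the Rees construction, which degenerates a filtered module to its associated graded module. To our knowledge, the exact sequence relating the four lattices, and its use to convert relations in $K$-theory into pairs of factorizations, are new.

\end{document}
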